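# Annihilation-to-nothing: existence, classification and an uncertainty relation for black hole interiors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the annihilation-to-nothing scenario, the Wheeler–DeWitt wave function of a black hole vanishes between the horizon and the singularity. So far this rests on particular wave packets. We prove it for every single-peaked horizon profile: the bounded wave function changes sign on each classical trajectory that starts from the peak. We then classify all real wave packets by the largest number $N$ of such annihilations on a classical trajectory, and give in closed form all packets with a single annihilation surface. The classification implies the uncertainty relation $\Delta\ln M\ge 1/(2N+1)$, whose order in $N$ is optimal. A state of sharply defined mass therefore cannot have just one annihilation surface. The Gaussian packet of the original proposal has $N=\infty$ and does not vanish identically on the proposed surface $r=M$. We construct packets of arbitrarily sharp mass that do. The results extend to charged, anti-de Sitter and higher-dimensional black holes, and to the rotating BTZ black hole.

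## I. Introduction

General relativity ends at the singularity of a black hole, and a quantum theory should say what becomes of the geometry on the way there. The oldest tool for this question is the Wheeler–DeWitt (WDW) equation, together with DeWitt's suggestion that the wave function should vanish on singular geometries [1]. Inside a Schwarzschild horizon the metric is homogeneous, and the reduced equation can be solved exactly [2].

Bouhmadi-López, Brahma, Chen, Chen and Yeom [3] observed that a bounded wave packet cannot vanish at the singularity. They proposed that it vanishes instead near $r=M$, where two branches with opposite arrows of time meet, and called this *annihilation-to-nothing*. Their evidence consisted of two solutions: a Gaussian packet, evaluated numerically, and one example in closed form.

The proposal has since been related to the DeWitt condition [4] and examined for higher-dimensional and topological black holes [5]. It has been tested numerically with a small cosmological constant [6] and applied to the Reissner–Nordström interior in Ref. [7], which left rotation open. Kanai found that higher-curvature and minimal-length corrections can spoil it [8]. Chiba and collaborators followed Gaussian packets towards singularities and inner horizons [9, 10], and Yeom recently replaced the region beyond the bounce by a Wick-rotated one [11]. These works study selected packets. To our knowledge, none determines which horizon data lead to annihilation, or how many times it occurs.

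Here we address both questions for the equation of Ref. [3]. By an *annihilation* we mean a sign change of a real wave function along a classical trajectory. We obtain the following.

- Every single-peaked packet annihilates before the singularity (Result 1). For packets with compact mass support, the number of annihilations grows at least linearly with the classical action (Result 2).
- An explicit condition on the horizon data is necessary and sufficient for at most $N$ annihilations per trajectory (Result 3). For $N=1$ it gives all solutions in closed form (Result 4).
- The number $N$ limits how classical a black hole can be (Result 5).
- Exact annihilation at $r=M$ is compatible with an arbitrarily sharp mass (Result 6).

Section II solves the WDW equation for arbitrary horizon data and derives two identities. Section III proves the results. Section IV discusses their meaning and extends them to other black holes, and Sec. V concludes.

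## II. Wheeler–DeWitt equation in null variables

### A. Classical trajectories

We write the interior metric as

$$ds^2=-\eta^2(t)\,dt^2+a^2(t)\,dR^2+r^2(t)\,d\Omega_2^2 .\tag{1}$$

Ref. [3] uses $X=\ln a$ and $Y=\ln(ar/r_s)$, with $r_s$ a constant. As in Refs. [2, 9, 10], we use null variables,

$$u=r=r_se^{Y-X},\qquad v=a^2r=r_se^{Y+X}.\tag{2}$$

The reduced Lagrangian of Ref. [3] becomes $\mathcal L=\eta a-\dot u\dot v/(\eta a)$. In the gauge $\eta a=1$ it gives $\ddot u=\ddot v=0$ and $\dot u\dot v=-1$. The classical interiors are therefore the segments

$$\gamma_{m,p}:\quad u+p^2v=m,\qquad u,v\ge0 .\tag{3}$$

Each runs from the horizon, $v=0$, to the singularity, $u=0$. Here $m=2M$, and $p>0$ fixes the normalization of $R$. The momentum $k$ conjugate to $X$ is conserved, with $|k|=m/p$, and the action along the segment is $2|k|$. The trajectory drawn in Ref. [3] is $\gamma_{r_s,1}$, which crosses $X=0$ at $r=M$.

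With $\hbar=1$, the WDW equation $(\partial_X^2-\partial_Y^2+4r_s^2e^{2Y})\Psi=0$ becomes

$$\partial_u\partial_v\Psi=\Psi .\tag{4}$$

The rescaling $(u,v)\to(u/p,pv)$ preserves Eq. (4) and maps $\gamma_{m,p}$ to $\gamma_{m/p,1}$. In the proofs we may thus set $p=1$, and we write $\gamma_m=\gamma_{m,1}$.

### B. Bounded solution for a given horizon profile

Let $\mathcal S$ be the space of real smooth functions on $[0,\infty)$ that decay, with all derivatives, faster than any power. For $h\in\mathcal S$, define

$$\Psi_h(u,v)=-\int_0^\infty h'(u+s)\,J_0(2\sqrt{sv})\,ds .\tag{5}$$

The kernel obeys $\partial_s\partial_vJ_0=-J_0$. One integration by parts then shows that $\Psi_h$ solves Eq. (4). Its *horizon profile* is $\Psi_h(u,0)=h(u)$.

The kernel also obeys $vJ_0=-\partial_s(s\,\partial_sJ_0)$. Repeated integration by parts, together with $|J_0|\le1$, shows that $\Psi_h$ decays faster than any power of $u$ and $v$. So do its derivatives, because

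$$-\partial_u\Psi_h=\Psi_{Ah},\qquad-\partial_v\Psi_h=\Psi_{A^{-1}h},\qquad Ah=-h',\qquad A^{-1}h=\int_u^\infty h .\tag{6}$$

On these solutions we identify $A=-\partial_u$ and $A^{-1}=-\partial_v$.

Eq. (5) is the only bounded solution, continuous up to the edges, with profile $h$. This is a simple case of the Liouville phenomenon studied by Hedenmalm [12], and we include a proof.

Suppose that $\Psi$ is bounded and $\Psi(u,0)=0$. With $g(v)=\Psi(0,v)$, Eq. (4) integrates to $\Psi=g+\int_0^u\!\int_0^v\Psi$. For $\zeta>0$, the function $\phi(v)=\int_0^vdv'\int_0^\infty du\,e^{-u/\zeta}\Psi$ then satisfies $\phi'=\zeta(g+\phi)$. Hence

$$\Big|\int_0^ve^{\zeta(v-v')}g(v')\,dv'\Big|=\frac{|\phi(v)|}{\zeta}\le v\sup|\Psi| .$$

The integral is an entire function of $\zeta$ of exponential type. It is bounded for $\zeta>0$ and for $\mathrm{Re}\,\zeta\le0$, so it is constant by the Phragmén–Lindelöf and Liouville theorems. It tends to zero as $\zeta\to-\infty$. Thus $\phi=0$ for all $\zeta$ and $v$, and $\Psi=0$. By the symmetry $u\leftrightarrow v$, a bounded solution is also determined by its values on $u=0$.

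We call $\Psi_h$ a *packet* if $h\in\mathcal S$ is nonzero and $h(0)=0$. The last condition says that $h$ is square integrable in $\ln u$.

Both solutions of Ref. [3] are packets. The profile $e^{-\lambda u}$ gives $E_\lambda=e^{-\lambda u-v/\lambda}$. Integrating against $\lambda^{s-1}/\Gamma(s)$, we find that Eq. (5) maps $u^{-s}$ to $2e^{sX}K_s(2r_se^Y)/\Gamma(s)$ for $\mathrm{Re}\,s>0$. In the Gaussian superposition of Ref. [3], set $s=-ik$ and shift the contour to $\mathrm{Re}\,s=1$. Up to normalization, it is then Eq. (5) with

$$h_G(u)=\exp\!\Big[-\frac{\ln^2(u/r_s)}{2\sigma^2}\Big].\tag{7}$$

The closed-form example of Ref. [3] is proportional to $(u-v)e^{-u-v}$, with profile $ue^{-u}$.

### C. Two identities along a trajectory

The first identity is a mean-value formula, obtained by Riemann's method [13]. Let $\mathcal I(z)=\sum_{n\ge0}z^n/(n!)^2$. Take a point $(u,v)$ with $\ell=m-u-v>0$, and let $F(y)=\Psi(u+\ell-y,v+y)$ be the restriction of a solution to $\gamma_m$. We claim that

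$$\Psi(u,v)+\Psi(u+\ell,v+\ell)=F(0)+F(\ell)+\ell\int_0^\ell\mathcal I'\big(y(\ell-y)\big)F(y)\,dy .\tag{8}$$

To see this, translate the point to the origin. The function $\mathcal R=\mathcal I(uv)$ solves Eq. (4), so the form

$$(\mathcal R\Psi_u-\Psi\mathcal R_u)\,du-(\mathcal R\Psi_v-\Psi\mathcal R_v)\,dv$$

is closed. Integrating it around the triangle with vertices $(0,0)$, $(\ell,0)$, $(0,\ell)$ gives

$$2\Psi(0,0)=F(0)+F(\ell)+\int_0^\ell\big[\ell\,\mathcal I'F-\mathcal I\,(\Psi_u+\Psi_v)\big]dy .$$

The mirror image $\Psi(\ell-v,\ell-u)$ is also a solution. On the hypotenuse it has the same $F$ and the opposite $\Psi_u+\Psi_v$. Averaging the two formulas proves Eq. (8). Its useful feature is that all weights on the right are positive.

The second identity multiplies a solution by $u$ along $\gamma_m$ while preserving the WDW equation. Define

$$G\Psi=\int_0^\infty\sin s\;\Psi(u+s,v)\,ds,\qquad U_m\Psi=u\Psi+(m-u-v)\,G\Psi .\tag{9}$$

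Two integrations by parts give $G=(1+A^2)^{-1}$. For a rapidly decaying solution, Eq. (6) then yields

$$(\partial_u\partial_v-1)U_m\Psi=-A^{-1}\Psi+(A+A^{-1})G\Psi=0 .$$

So $U_m\Psi$ is again a rapidly decaying solution, and it equals $u\Psi$ on $\gamma_m$.

This lets us use the classical device of cancelling sign changes with a polynomial. If $\Psi$ changes sign exactly $n$ times on $\gamma_m$, there are $u_1,\dots,u_n\in[0,m]$ and an overall sign such that the solution

$$\Phi_m=\pm\prod_{i=1}^n(U_m-u_i)\,\Psi\tag{10}$$

is nonnegative on $\gamma_m$.

## III. Horizon profiles and annihilation

### A. Existence of annihilation

Apply Eq. (8) at the horizon point $(m-\ell,0)$. With $F(y)=\Psi(m-y,y)$ and $F(0)=h(m)$, it reads

$$h(m-\ell)=\delta(\ell)+F(\ell)+\ell\int_0^\ell\mathcal I'\big(y(\ell-y)\big)F(y)\,dy,\tag{11}$$

where

$$\delta(\ell)=h(m)-\Psi(m,\ell)=-\int_0^\infty h'(m+s)\big[1-J_0(2\sqrt{s\ell})\big]ds .\tag{12}$$

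Suppose that $h(m)>0$ and that $h$ is nonincreasing on $[m,\infty)$. Then $\delta(\ell)>0$ for $\ell>0$. At $\ell=m$, the left side of Eq. (11) is $h(0)=0$. Thus $F$, which starts positive, must become negative.

**Result 1.** *If the profile of a packet is positive at $m$ and nonincreasing beyond $m$, the wave function changes sign on $\gamma_{m,p}$, strictly between the horizon and the singularity, for every $p$. In particular, every single-peaked packet annihilates on all classical trajectories that start from its peak.*

No semiclassical approximation is involved, and the width of the packet is arbitrary.

We can also count annihilations on a given trajectory. Let $h$ have any shape, with support in $[m_1,m_2]$ and $m_1>0$, and take $m\ge m_2$. Suppose that $\Psi$ changes sign exactly $n$ times on $\gamma_m$, and form $\Phi_m$.

Both $\Psi$ and $\Phi_m$ vanish for $u\ge m$, so Eq. (11) holds for each of them with $\delta=0$. The function $\Psi$ cannot vanish identically on the part $u\ge m_1$ of $\gamma_m$, since Eq. (11) would then give $h=0$. The same is therefore true of $\Phi_m$. Applying Eq. (11) to $\Phi_m$, we obtain

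$$\Phi_m(u,0)>0\qquad\text{for }0\le u\le m_1 .$$

On this interval $h=0$. If a profile $f$ has the form $\mathrm{Re}[Q(u)e^{iu}]$ there, with $Q$ a complex polynomial, then $(1+\partial_u^2)Gf=f$ shows that $Gf$ has the same form, with degree higher by at most one. We count the zero polynomial as having degree $-1$. Each factor in Eq. (10) thus raises the degree by at most two, and

$$\Phi_m(u,0)=\mathrm{Re}\big[Q(u)e^{iu}\big],\qquad\deg Q\le2n-1 .$$

Positivity requires $n\ge1$, and it confines the continuous phase $u+\arg Q(u)$ to an open interval of length $\pi$. Each linear factor of $Q$ changes its argument by less than $\pi$ on $[0,m_1]$. Hence $m_1<\pi+(2n-1)\pi$. Restoring $p$, we have:

**Result 2.** *A packet whose profile is supported in $[m_1,m_2]$ changes sign more than $m_1/(2\pi p)$ times on every trajectory $\gamma_{m,p}$ with $m\ge m_2$.*

For a narrow profile and $m=m_2$, this bound is about $|k|/2\pi$. It is one quarter of the WKB node count $2|k|/\pi$, and it holds for every shape of $h$.

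### B. Classification by the number of annihilations

Let $N$ be the supremum, over all $\gamma_{m,p}$, of the number of sign changes of $\Psi$. The picture of Ref. [3], with two regimes separated by one surface, corresponds to $N=1$.

We need Bernstein's theorem [14]: a smooth function on $(0,\infty)$ satisfies $A^jf\ge0$ for all $j\ge0$ if and only if $f=\int e^{-\lambda u}d\nu(\lambda)$ for a positive measure $\nu$ on $[0,\infty)$. Let $\mathcal C$ be the cone of such completely monotone functions in $\mathcal S$. They correspond to the measures on $(0,\infty)$ with finite moments of all positive and negative orders. The cone is preserved by the commuting operators $1+A^2$, $A^{-1}$ and

$$(A+\lambda)^{-1}f=\int_0^\infty e^{-\lambda s}f(u+s)\,ds,\qquad\lambda>0 .$$

Assume that $N\le n$. Choose a sequence $m\to\infty$ along which the number of factors and the sign in Eq. (10) are constant, and $u_i/m\to\beta_i\in[0,1]$. Since $U_m/m=G+U_0/m$, dividing each factor by $m$ gives solutions $\widetilde\Phi_m$ that converge uniformly to

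$$\Phi=\pm\prod_i(G-\beta_i)\Psi .$$

Each $\widetilde\Phi_m$ is nonnegative on $\gamma_m$. At a fixed point $(u,v)$, Eq. (8) therefore gives

$$\widetilde\Phi_m(u,v)\ge-\widetilde\Phi_m(m-v,m-u)\longrightarrow0 .$$

Thus $\Phi\ge0$ on the whole quadrant. By Eq. (4), $A\Phi=\int_v^\infty\Phi\,dv'$ is again a nonnegative solution. Iterating, we find that the profile of $\Phi$ lies in $\mathcal C$.

For $0<\beta<1$ we have

$$G-\beta=-\beta\,(A-\lambda)(A+\lambda)\,G,\qquad\lambda=\sqrt{(1-\beta)/\beta}.$$

For $\beta=0$ and $\beta=1$, the factor is $G$ and $-A^2G$ respectively. We remove all factors $G$, $A$ and $A+\lambda$ with the cone-preserving operators above. What remains is

$$\pm\prod_{i=1}^{j}(A-\lambda_i)\,h=\int e^{-\lambda u}\,d\nu(\lambda),\qquad j\le n,\quad\lambda_i>0,\quad\nu\ge0 .\tag{13}$$

We may take $\nu\ne0$. Indeed, if the product annihilates $h$, take a minimal subproduct that does so and omit one of its factors $A-\lambda_i$. The outcome is a nonzero multiple of $e^{-\lambda_iu}$.

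Conversely, assume Eq. (13) with $\nu\neq0$. This condition is invariant under rescaling, so it suffices to consider $\gamma_m$. The derivative along it is $\partial_y=\partial_v-\partial_u=A-A^{-1}$. With $c_i=\lambda_i-\lambda_i^{-1}$, we have $\partial_y-c_i=(A-\lambda_i)(1+\lambda_i^{-1}A^{-1})$, and so

$$\pm\prod_{i=1}^j(\partial_y-c_i)\,\Psi=\int\prod_{i=1}^j\Big(1+\frac1{\lambda\lambda_i}\Big)E_\lambda\,d\nu(\lambda)>0 .$$

By Rolle's theorem, each factor $\partial_y-c_i=e^{c_iy}\partial_ye^{-c_iy}$ lowers the number of zeros by at most one. Hence $\Psi$ has at most $j$ zeros on the trajectory.

**Result 3.** *A packet has $N\le n$ if and only if its profile satisfies Eq. (13) with $\nu\ne0$. It then has at most $n$ zeros, counted with multiplicity, on every classical trajectory.*

The right side of Eq. (13) is positive at $u=0$. So if $h$ vanishes to order $d$ at $u=0$, then $N\ge d$. In particular, every packet has $N\ge1$.

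For $N=1$, Eq. (13) is, up to the sign of $h$, the equation $h'+\lambda_1h=\int e^{-\lambda u}d\nu$. Solving it with $h(0)=0$ gives

$$\Psi=\int\frac{E_\lambda-E_{\lambda_1}}{\lambda_1-\lambda}\,d\nu(\lambda),\tag{14}$$

where the integrand is extended continuously to $\lambda=\lambda_1$. This function is positive on the horizon and negative on the singularity, so it has exactly one zero on each trajectory. With $\Phi=\int E_\lambda d\nu$, it obeys

$$\Psi_u+\lambda_1\Psi=\Phi>0,\qquad\Psi+\lambda_1\Psi_v=\Phi_v<0 .$$

Thus $\Psi_u>0>\Psi_v$ at every zero. By the implicit function theorem, the zero on $\gamma_m$ moves smoothly with $m$, and both $u$ and $v$ increase. Since classical trajectories are timelike in minisuperspace, this direction is spacelike.

**Result 4.** *Up to sign, the packets with $N=1$ are exactly those of Eq. (14), with $\lambda_1>0$ and $\nu$ the measure of a nonzero element of $\mathcal C$. Each vanishes on a single smooth spacelike curve, which every classical interior crosses exactly once.*

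The closed-form example of Ref. [3] is the case in which $\nu$ is concentrated at $\lambda=\lambda_1=1$.

### C. The Gaussian packet revisited

Result 1 proves that the packet (7) annihilates on $\gamma_{r_s,1}$ for all $\sigma$ and $r_s$. However, it differs from the picture of one surface at $r=M$ in three ways.

First, it does not vanish identically on $X=0$, or on any line of constant $X$. Such a line is $v=cu$ with $c>0$. Since $h_G'(0)=0$, Eq. (6) gives

$$\Psi(u,cu)=-cu\int_0^\infty h_G+O(u^2),$$

which is negative for small $u>0$.

Second, $h_G$ vanishes to infinite order at $u=0$, so $N=\infty$.

Third, its first zero on $\gamma_{r_s,1}$ approaches the horizon in the classical limit $r_s\to\infty$ at fixed $\sigma$. Set $m=r_s$ and $\ell=\epsilon r_s$ in Eq. (11), with $0<\epsilon<1$. The left side is a constant smaller than $1$. Substituting $s=r_sx$ in Eq. (12), dominated convergence gives $\delta\to1$. For large $r_s$, therefore, $F$ changes sign at some $r>(1-\epsilon)\,2M$.

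### D. An uncertainty relation

On the horizon $u=2M$, so the profile describes the spread of the mass. We define $\Delta\ln M$ as the standard deviation of $\ln u$ in the normalized measure $h^2\,du/u$. This is the measure in which the packet of Ref. [3] is Gaussian, with $\Delta\ln M=\sigma/\sqrt2$. For the conjugate momentum, whose mean vanishes for real $h$, we set

$$\tilde h(k)=\int_0^\infty h\,u^{ik}\,\frac{du}u,\qquad(\Delta k)^2=\frac{\int k^2\,w\,|\tilde h|^2dk}{\int w\,|\tilde h|^2dk}.\tag{15}$$

The weight $w=1$ corresponds to the measure above. The weight $w=|k|$ corresponds to the Klein–Gordon norm with both signs of the frequency counted positively. We treat both.

Let $\|\cdot\|$ be the norm of $L^2(du)$, and let $D=u\partial_u+\frac12$. We first show that every $f\in\mathcal S$ satisfying Eq. (13) with $j$ factors obeys

$$\|Df\|\le\big(j+\tfrac12\big)\|f\| .\tag{16}$$

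Bounds of this type are known for finite sums of exponentials [15]. Here the number of exponentials is unrestricted.

For $j=0$ we have $f=\pm\int e^{-\lambda u}d\nu$, and

$$\|Df\|^2=\iint\Big[\frac{2\lambda\lambda'}{(\lambda+\lambda')^2}-\frac14\Big]\frac{d\nu\,d\nu'}{\lambda+\lambda'}\le\frac14\iint\frac{d\nu\,d\nu'}{\lambda+\lambda'}=\frac14\|f\|^2 .$$

For $j\ge1$ we split off one Blaschke factor, as in the Takenaka–Malmquist expansion. Put $\lambda=\lambda_j$, $\phi=(A+\lambda)^{-1}f$ and $f_1=(A-\lambda)\phi$. Then $f_1$ satisfies Eq. (13) with $j-1$ factors, and

$$\|f\|^2-\|f_1\|^2=-4\lambda\int_0^\infty\phi\phi'\,du=2\lambda\,\phi(0)^2\ge0 .$$

The Laplace transforms are related by

$$\hat f=B\hat f_1+\phi(0)(1-B),\qquad B(z)=\frac{z-\lambda}{z+\lambda}.$$

The transform of $Df$ is $-\hat D\hat f$, with $\hat D=z\partial_z+\frac12$. Using $zB'=(1-B^2)/2$, we find

$$\hat D\hat f=B\,\hat D\hat f_1+\tfrac12\hat f_1-\tfrac12B\hat f .$$

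On the imaginary axis $|B|=1$. Plancherel's theorem gives $\|Df\|\le\|Df_1\|+\|f\|$, and Eq. (16) follows by induction.

To pass to the weights in Eq. (15), take the half-derivative

$$f(u)=-\frac1{\sqrt\pi}\int_0^\infty s^{-1/2}\,h'(u+s)\,ds .$$

This map preserves $\mathcal S$, commutes with $A$, and multiplies $e^{-\lambda u}$ by $\sqrt\lambda$. If $N$ is finite, $f$ therefore satisfies Eq. (13) with $j\le N$. The beta integral and an integration by parts give

$$\int_0^\infty f\,u^{ik-1/2}\,du=\frac{\Gamma(\frac12+ik)}{\Gamma(ik)}\,\tilde h(k),\qquad\Big|\frac{\Gamma(\frac12+ik)}{\Gamma(ik)}\Big|^2=k\tanh\pi k .$$

In this transform $D$ acts as $-ik$. With $\kappa=N+\frac12$, Eq. (16) becomes

$$\int(k^2-\kappa^2)\,k\tanh(\pi k)\,|\tilde h|^2\,dk\le0 .$$

For both weights, $\rho(k)=w/(k\tanh\pi k)$ decreases with $|k|$. Hence $(k^2-\kappa^2)\rho(k)\le(k^2-\kappa^2)\rho(\kappa)$, and $\int(k^2-\kappa^2)\,w\,|\tilde h|^2dk\le0$. For $w=1$, Heisenberg's inequality also gives $\Delta k\,\Delta\ln M\ge\frac12$. Therefore

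$$\Delta k\le N+\frac12,\qquad\Delta\ln M\ge\frac1{2N+1}.\tag{17}$$

For $N=1$ and $w=1$, we can find the best bound on $\Delta k$. Rescale so that $\lambda_1=1$. By Eq. (14), $h$ is a positive superposition of the functions

$$\chi_\alpha=\frac{e^{-\lambda u}-e^{-u}}{\alpha},\qquad\alpha=\frac{1-\lambda}{1+\lambda}\in(-1,1).$$

With $x=\alpha\alpha'$, elementary integration gives

$$g_0=\int_0^\infty\chi_\alpha\chi_{\alpha'}\frac{du}u=-\frac{\ln(1-x)}x,\qquad g_1=\int_0^\infty u\,\partial_u\chi_\alpha\,\partial_u\chi_{\alpha'}\,du=\frac12-\frac{(\alpha-\alpha')^2(2-x)}{4(1-x)^2}.$$

For $x\ge0$ we have $2g_1\le1\le g_0$. For $x<0$ we have $(\alpha-\alpha')^2\ge-4x$, so

$$2g_1\le\frac2{(1-x)^2}-1<\frac1{1-x}\le g_0 .$$

Thus $2g_1\le g_0$, with equality only at $\alpha=\alpha'=0$. Integrating over the superposition gives $(\Delta k)^2\le\frac12$.

**Result 5.** *Every packet obeys Eq. (17), and the bound on $\Delta k$ holds for both weights. If $N=1$, then $\Delta k\le1/\sqrt2$ for $w=1$, and hence $\Delta\ln M\ge1/\sqrt2$. The value $\Delta k=1/\sqrt2$ is attained only by $(u-v)e^{-u-v}$, up to normalization and rescaling.*

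### E. Analytic examples: annihilation at $r=M$ and sharpness

In this subsection $w=1$. For a real odd polynomial $P$ of degree $n$, consider

$$\Psi=P(\partial_X)\,e^{-2r_se^Y\cosh X}=P(v\partial_v-u\partial_u)\,e^{-u-v}.\tag{18}$$

This packet is odd in $X$, so it vanishes exactly on $X=0$. Its profile is $e^{-u}$ times a polynomial of degree $n$. Hence $(A-1)^nh\propto e^{-u}$, and $N\le n$.

Take first $P(x)=x^n$. Then $\tilde h=(ik)^n\Gamma(ik)$, and for $k>0$,

$$|\tilde h|^2=\frac{\pi k^{2n-1}}{\sinh\pi k}=2\pi k^{2n-1}e^{-\pi k}\big[1+O(1/k)\big].$$

The leading term is a gamma distribution with mean $k_n=2n/\pi$ and relative variance $1/(2n)$. Multiplication by $\ln u$ acts as $-i\partial_k$, and the asymptotics of the digamma function give

$$(-i\partial_k-\ln k_n)\,\tilde h=\Big[\ln\frac k{k_n}+\frac{i\pi}2\Big(1-\frac{k_n}k\Big)+O(1/k)\Big]\tilde h .$$

Both error terms are uniform in $k>0$ and independent of $n$, and negative $k$ follows by complex conjugation. Therefore $\langle\ln^2(u/k_n)\rangle=O(1/n)$.

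**Result 6.** *For odd $n$, the packet $\partial_X^n\,e^{-2r_se^Y\cosh X}$ vanishes exactly on $X=0$. Both $2M$ and $|k|$ equal $2n/\pi$, up to relative fluctuations $O(n^{-1/2})$. These are the data of the trajectory $\gamma_{2n/\pi,1}$, which crosses $X=0$ at $r=M$.*

The family (18) also shows that the first bound in Eq. (17) is asymptotically sharp. The Laguerre functions $e_j=2u\,j^{-1/2}L^{(1)}_{j-1}(2u)\,e^{-u}$, $j\ge1$, are orthonormal for $du/u$ and satisfy

$$u\partial_ue_j=\tfrac12\sqrt{j(j+1)}\,e_{j+1}-\tfrac12\sqrt{j(j-1)}\,e_{j-1}.$$

Since $e_1=-2u\partial_ue^{-u}$, those with odd $j$ are profiles of the form (18). For large odd $n$, put $l=\lfloor\sqrt n\rfloor$ and $h=\sum_{i=0}^{l-1}(-1)^ie_{n-2i}$. Then $u\partial_uh$ has $l-1$ coefficients of modulus at least $n-2l$. Thus $N\le n$, while

$$\Delta k\ge\sqrt{1-1/l}\,(n-2l)=n-O(\sqrt n).$$

The order $1/N$ of the second bound is also attained. With $T_{2n+1}$ the Chebyshev polynomial, take

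$$h=\big[(1+10y)e^{-10y}\big]^n\Big[\frac{T_{2n+1}(y)}y\Big]^2,\qquad y=\frac{u/n-1}{10}.$$

This is $e^{-u}$ times a polynomial of degree $5n$, so $N\le5n$.

For $|y|\le1/(10n)$, $h$ is at least a constant times $n^2$, so $\int h^2du/u$ is at least a constant times $n^3$. For $y\le1$, the first factor is at most $\min\{1,eu/n\}$ and the second is at most $\min\{(2n+1)^2,y^{-2}\}$. For $y\ge1$, the bound $T_{2n+1}(y)\le(2y)^{2n+1}$ gives $h\le4e^{-ny}$. Together these give $\int\ln^2(u/n)\,h^2du/u=O(n)$, and so $\Delta\ln M=O(1/n)$.

## IV. Interpretation

### A. Can a classical black hole annihilate only once?

The scenario of Ref. [3] contains two claims. One is that the wave function vanishes inside the horizon. The other is that this happens at one surface, which separates two classical regimes.

The first claim holds far beyond the known examples. By Result 1, it follows from boundedness and a single-peaked horizon profile, with no further boundary condition.

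The second claim is incompatible with a sharply defined mass. If $N=1$, the mass is uncertain by at least a factor $e^{1/\sqrt2}\approx2$. Moreover, $\Delta k\le3/2$ in the Klein–Gordon norm, so the interior carries an action of only a few $\hbar$. The closed-form example of Ref. [3] already has the largest $\Delta k$ allowed for $w=1$. A packet of sharp mass can vanish exactly at $r=M$, by Result 6, but it must then have many other zeros.

The number $N$ is a supremum, and it includes trajectories in the tail of the packet. For compact mass support, Result 2 shows that many zeros already occur on a trajectory adjoining the packet, provided that its action is large.

Finally, no packet vanishes identically on the singularity, by the uniqueness shown in Sec. II B. Whether spacetime ends at a zero of the wave function thus remains a matter of interpretation, and we draw no conclusion about information loss.

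### B. Applications to charged and rotating black holes

Replace the sphere in Eq. (1) by a $d$-dimensional space of constant curvature $\varepsilon$, add a cosmological constant $\Lambda$, and set $v=a^2r^{d-1}$. The reduced gravitational Lagrangian is proportional to

$$-\frac{d\,\dot r\dot v}{\eta a}+\eta a\big[d(d-1)\varepsilon r^{d-2}-2\Lambda r^d\big].$$

A Maxwell potential $\mathcal A(t)\,dR$ adds a term proportional to $r^d\dot{\mathcal A}^2/(\eta a)$. For $d=1$, the rotating ansatz $r^2(d\varphi+\mathcal A\,dR)^2$ adds $r^3\dot{\mathcal A}^2/(2\eta a)$.

In both cases $\mathcal A$ is cyclic, and we fix its momentum, which is the charge or the angular momentum. We then quantize with the Laplace–Beltrami ordering of Ref. [3] and absorb a constant into $v$. The WDW equation and the classical trajectories are

$$\partial_r\partial_v\Psi=W'(r)\,\Psi,\qquad W(r)+p^2v=\text{const},\tag{19}$$

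where

$$W=\varepsilon r^{d-1}-\frac{2\Lambda\,r^{d+1}}{d(d+1)}+\frac{q^2}{r^{d-1}}\quad(d\ge2),\qquad W=-\Lambda r^2+\frac{J^2}{4r^2}\quad(\text{BTZ}).$$

Suppose that $\Lambda<0$, or that $\Lambda=0$, $\varepsilon=1$ and $d\ge2$. By Descartes' rule, $W'$ has at most one positive zero. Call it $r_0$, and set $r_0=0$ if there is none. Then $u=W(r)-W(r_0)$ maps $r\ge r_0$ onto $u\ge0$ and turns Eq. (19) into Eqs. (3) and (4).

Results 1–5 therefore hold in this region, with $2M$ replaced by the mass parameter measured from $W(r_0)$. In Result 6, the surface $r=M$ becomes $u=m/2$. For charged and BTZ black holes, $W(r_0)$ is the extremal mass parameter and $r_-<r_0<r_+$. *The annihilations of Results 1 and 2 thus occur before the Cauchy horizon.* For $\Lambda>0$, Results 1 and 2 apply to the solution (5) when the profile and the trajectory lie below the Nariai mass.

If $q$ or $J$ is nonzero and $\Lambda\le0$, the region $r\le r_0$ is a second copy of the quadrant, with the same edge $u=0$. By Sec. II B, a bounded solution is the same function of $(u,v)$ on both copies. Every annihilation is therefore repeated at $r<r_0$, and the inner horizon carries exactly the profile of the outer one. This is an exact counterpart of the refocusing found numerically for hyperbolic black holes in Ref. [10].

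## V. Conclusion

We have shown that annihilation inside the horizon follows from the WDW equation for every single-peaked packet. We have also characterized all packets with at most $N$ annihilations per trajectory, and shown that they obey $\Delta k\le N+\frac12$ and $\Delta\ln M\ge1/(2N+1)$. A single annihilation surface requires a strongly quantum black hole. A black hole of sharp mass can annihilate exactly at $r=M$, but not only there.

These statements concern real wave functions in minisuperspace, with the ordering of Ref. [3]. We do not claim that the constants in Result 2 and in the mass bound are optimal. Other orderings, inhomogeneous modes and the Kerr interior lie outside Eq. (19), and it remains open whether a positive identity like Eq. (8) exists for them.

## References

[1] B. S. DeWitt, Phys. Rev. **160**, 1113 (1967).

[2] M. Cavaglià, V. de Alfaro and A. T. Filippov, Int. J. Mod. Phys. D **4**, 661 (1995), arXiv:gr-qc/9411070.

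[3] M. Bouhmadi-López, S. Brahma, C.-Y. Chen, P. Chen and D. Yeom, JCAP **11**, 002 (2020), arXiv:1911.02129.

[4] S. Brahma, C.-Y. Chen and D. Yeom, Eur. Phys. J. C **82**, 772 (2022), arXiv:2108.05330.

[5] N. Kan, T. Aoyama and K. Shiraishi, arXiv:2209.14527.

[6] C.-H. Chien, G. Tumurtushaa and D. Yeom, Phys. Rev. D **108**, 023530 (2023), arXiv:2302.00254.

[7] C.-H. Chien, W. Song, G. Tumurtushaa and D. Yeom, Eur. Phys. J. C **86**, 339 (2026), arXiv:2509.13483.

[8] T. Kanai, arXiv:2512.10272 and arXiv:2603.10297.

[9] T. Chiba, H. Matsui and K. Murata, arXiv:2510.13175.

[10] T. Chiba, K. Murata and D. Saito, arXiv:2606.14126.

[11] D. Yeom, arXiv:2611.29963.

[12] H. Hedenmalm, arXiv:2603.03868.

[13] R. Courant and D. Hilbert, *Methods of Mathematical Physics*, Vol. II (Interscience, 1962).

[14] D. V. Widder, *The Laplace Transform* (Princeton University Press, 1941), Ch. IV. The horizon profiles of Eq. (14) are convolutions of an exponential with a completely monotone function. Such functions arise in a different problem as the "whale-shaped" functions of M. Kwaśnicki and T. Simon, arXiv:1910.07752, Theorem 1.13.

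[15] P. Borwein and T. Erdélyi, J. Reine Angew. Math. **476**, 127 (1996).
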